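\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Cov}{Cov}

\title{Precautionary Saving and the Concavity of Consumption\\ under Recursive Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\onehalfspacing
\maketitle

\begin{abstract}
\noindent We determine when the two basic theorems on saving under income risk survive the separation of risk aversion $\gamma$ from the elasticity of intertemporal substitution (EIS) $\psi$. The agent has Epstein-Zin preferences, an arbitrary horizon, and a borrowing constraint. With serially independent income, added risk at any future date always raises saving if and only if $\gamma\psi=1$, or $\gamma\psi>1$ and $\psi\ge1$. Added risk in the next period raises saving, whatever the rest of the income process, if $\gamma\psi\ge1$ or $\psi\ge1/2$. Consumption is always concave in wealth if and only if $\gamma\psi=1$ or $0\le 2\psi-1\le3\sqrt{\gamma\psi}\le3$. The preferences of the long-run risk literature thus retain precautionary saving and lose concavity. Near a borrowing constraint, they reverse the homothetic test of whether the EIS exceeds one.
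\end{abstract}

\section{Introduction}

Much of modern consumption theory rests on two results. The first is that income risk raises saving (Leland, 1968; Sandmo, 1970; Sibley, 1975; Miller, 1976). The second is that the marginal propensity to consume falls with wealth (Carroll and Kimball, 1996). Both hold under constant relative risk aversion (CRRA) expected utility, where risk aversion $\gamma$ is the reciprocal of the elasticity of intertemporal substitution (EIS) $\psi$. Quantitative work often separates these parameters with the preferences of Epstein and Zin (1989) and Weil (1989). To our knowledge, it has not been established when either result then holds in a model with many periods.

The question also matters for measuring the EIS. Flynn, Schmidt, and Toda (2022), henceforth FST, show that good news moves consumption in the direction of $1-\varepsilon\psi$, where $\varepsilon$ is the relative elasticity of the marginal value of wealth (REMV). In homothetic problems $\varepsilon=1$, so one consumption response reveals whether $\psi>1$. With labor income, $\varepsilon$ depends on the solution of the whole dynamic program. The direction in which a worker responds to bad news is therefore left open.

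This paper answers these questions in terms of $(\gamma,\psi)$ alone. We have three main results. First, if $\gamma\psi\ge1$ or $\psi\ge1/2$, then every value function exhibits decreasing absolute risk aversion. This holds for all horizons and all processes for income, returns, and discounting. As a consequence, added risk in next period's income raises saving in a safe asset. The threshold $1/2$ cannot be lowered.

Second, we characterize the response to risk at more distant dates. With serially independent income and a borrowing constraint, such risk always raises saving if and only if
\[
\gamma\psi=1,\qquad\text{or}\qquad \gamma\psi>1\ \text{ and }\ \psi\ge1 .
\]
For an agent who prefers early resolution of uncertainty ($\gamma\psi>1$), the dividing line is thus a unit EIS, as in FST. The direction is the opposite of theirs: it is a \emph{high} EIS that guarantees more saving after bad news. If income may be serially dependent in an arbitrary way, only expected utility gives a robust sign.

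Third, the consumption function is concave in every problem if and only if
\[
\gamma\psi=1,\qquad\text{or}\qquad 0\le 2\psi-1\le 3\sqrt{\gamma\psi}\le 3 .
\]
The Carroll-Kimball theorem therefore extends to a region with nonempty interior, but fails for every agent who strictly prefers early resolution. Table \ref{tab} illustrates the three results.

\begin{table}[h]
\centering
\small
\begin{tabular}{lccc}
\hline
$(\gamma,\psi)$ & Next-period risk & Risk at any date & Consumption\\
 & raises saving & raises saving & is concave\\
\hline
$(2,\,0.5)$, expected utility & yes & yes & yes\\
$(10,\,1.5)$, Bansal and Yaron (2004) & yes & yes & no\\
$(10,\,0.5)$ & yes & no & no\\
$(1,\,0.75)$ & yes & no & yes\\
\hline
\end{tabular}
\caption{Whether each property holds in all problems. The middle column of results refers to serially independent income.}\label{tab}
\end{table}

The difficulty in the proofs is that the agent averages over states using one power of utility and aggregates over time using another. A shape restriction that suits one operation need not suit the other. We describe the local shape of a value function by two numbers, and show that optimizing over consumption divides both by the same factor. Together with an exact formula for averaging, this reduces questions about arbitrary horizons to algebraic inequalities.

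We give two applications. When the only limit on debt is solvency, risk at any date raises saving whenever $\gamma\psi\ge1$ or $\psi\ge1/2$, including for persistent linear income processes. In the buffer-stock model with a chance of zero income, consumption is \emph{never} concave if $\gamma>1$ and $\psi\ge1$. We then draw out what consumption responses reveal about the EIS when homotheticity fails.

\paragraph{Related Literature.} The closest work on precautionary saving is Kimball and Weil (2009). In two periods, they show that decreasing absolute risk aversion implies a precautionary motive for any EIS. We use their argument. The new step is to prove that the \emph{value function} has this property, which Neave (1971) did for additive utility. We also show that their conclusion can fail with three periods. Bostian and Heinzel (2018) compare precautionary motives across recursive preferences. Weil (1993) solves a model with constant absolute risk aversion, and Wang, Wang, and Yang (2016) and Achdou and Tang (2026) analyze particular Epstein-Zin models in continuous time. Light (2018) treats Markov income under expected utility.

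Bommier and Le Grand (2019) and Ma, Stachurski, and Wu (2026) ask a different question, namely how saving varies with risk aversion. They use risk-sensitive preferences, which overlap with ours at $\psi=1$. The latter paper traces reversals to changes in the weights on future states, using a three-period example with a binding constraint. The same channel is at work in our Proposition \ref{prop:ex} and Theorem \ref{thm:far}.

On concavity, Carroll and Kimball (1996), Ma, Stachurski, and Toda (2020), and Carroll, Holm, and Kimball (2021) give sufficient conditions, and Toda (2021, 2026) gives necessary and sufficient ones. All of these assume additive expected utility. We borrow from them the strategy of propagating a third-derivative inequality backward in time, and of writing consumption as a function of saving.

\paragraph{Outline.} Section \ref{sec:ex} works through an example with three dates. Section \ref{sec:main} sets up the model and states the theorems. Section \ref{sec:app} contains the applications, Section \ref{sec:id} turns to identification, and Section \ref{sec:con} concludes. All proofs are in the Appendix.

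\section{Bad News and Consumption: A Three-Period Example}\label{sec:ex}

Throughout, $\gamma,\psi>0$, $\rho=1/\psi$, and $\theta=\gamma\psi$. Let
\[
u(x)=\frac{x^{1-\rho}}{1-\rho},\qquad \phi(x)=\frac{x^{1-\gamma}}{1-\gamma},\qquad
f_\beta(c,v)=u^{-1}\big((1-\beta)u(c)+\beta u(v)\big),
\]
with logarithms in place of $u$ if $\rho=1$ and of $\phi$ if $\gamma=1$. The aggregator $f_\beta$ combines consumption with the $\phi$-certainty equivalent of future utility.

An agent lives at dates $0,1,2$, earns zero interest, and cannot borrow. Date-1 income $y_1$ takes two values. Date-2 income is independent of $y_1$ and has certainty equivalent $K$. Suppose that the agent saves $s>0$ at date 0 and consumes all of $w_1=s+y_1$ at date 1. Date-1 utility is then $V_1=f_\beta(w_1,K)$. Writing $v_0$ for its certainty equivalent, the Euler equation is
\begin{equation}\label{eq:euler}
c_0^{-\rho}=\beta\,\E\left[(V_1/v_0)^{\rho-\gamma}\,w_1^{-\rho}\right].
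\end{equation}
Now let news about date-2 income lower $K$. Tildes denote values after the news.

\begin{prop}\label{prop:ex}
Suppose that, at the initial saving $s>0$, the constraint strictly binds at date 1 in both states, both before and after the news. Then
\[
\sgn(\tilde c_0-c_0)=\sgn\big((\gamma\psi-1)(1-\psi)\big).
\]
\end{prop}
\begin{proof}See Appendix \ref{ap:cov}.\end{proof}

Given $s$, the news leaves date-1 consumption unchanged. It acts only through the weights in \eqref{eq:euler}, which favor the poor state when $\gamma\psi>1$. A fall in $K$ subtracts the same amount from $u(V_1)$ in both states, so the proportional loss in $V_1$ varies as $V_1^{\rho-1}$. If $\psi>1$, the poor state loses proportionally more. It gains weight, and the agent saves more. If $\psi<1$, the two states move closer together, and the agent saves \emph{less}, even if the news is a pure increase in risk.

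In a homothetic problem, FST show that bad news lowers consumption when $\psi<1$ and raises it when $\psi>1$. For $\gamma\psi>1$, the example delivers exactly the reverse. We now show that the boundaries $\gamma\psi=1$ and $\psi=1$ govern the general problem.

\section{Model and Main Results}\label{sec:main}

\subsection{Model Primitives}

A \emph{problem} consists of a finite horizon $T$, a finite event tree with positive transition probabilities, and adapted discount factors $\beta_t\in(0,1)$, gross returns $R_t>0$, and incomes $y_t\ge0$. The joint distribution of these variables is unrestricted. An agent with wealth $w>0$ consumes $c$ and saves $s=w-c\ge0$. Starting from $V_T(w)=w$, define at each node
\begin{align}
v_t(s)&=\phi^{-1}\big(\E_t\,\phi(V_{t+1}(R_{t+1}s+y_{t+1}))\big),\label{eq:v}\\
V_t(w)&=\max_{0<c\le w} f_{\beta_t}\big(c,v_t(w-c)\big),\label{eq:V}
\end{align}
where $v_t(0)$ is the limit from the right. The maximizer is the consumption function $c_t(w)$. We call a problem \emph{independent} if discount factors and returns are deterministic and each $y_t$ is independent of the history up to $t-1$. Value functions then depend only on the date.

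\begin{defn}\label{def:bad}
Write $y_\tau=y^0_\tau+\xi$, where $\xi$ is observed at date $\tau$ and is independent of $y^0_\tau$ and of all other shocks ($\xi=0$ is allowed). \emph{Bad news about date-$\tau$ income} replaces $\xi$ by either
\begin{enumerate}[(a)]
\item $\xi+\zeta$, where $\zeta$ is a further independent, finitely valued shock with $\E\zeta\le0$; or
\item $g(\xi)$, where $g(x)-x$ is nondecreasing and $\E g(\xi)\le\E\xi$.
\end{enumerate}
Income must remain nonnegative.
\end{defn}

This covers added noise, a stretch of income about its mean, a sure loss, and a cut in benefits that is largest at the lowest incomes. Changes at several dates can be made one at a time. The words ``raises'' and ``lowers'' are meant weakly in the positive results. All counterexamples are strict.

\subsection{Main Results: The Response to Income Risk}

We begin with news about the next period, for which the rest of the environment can be arbitrary.

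\begin{thm}\label{thm:near}
Suppose that $\gamma\psi\ge1$ or $\psi\ge1/2$. Then the following hold in every problem.
\begin{enumerate}
\item At every node, $\phi\circ V_t$ has nonincreasing absolute risk aversion.
\item If $R_{t+1}$ is known at date $t$, bad news about date-$(t+1)$ income lowers $c_t(w)$ for every $w$.
\end{enumerate}
For each $\psi<1/2$ and all sufficiently small $\gamma$, both statements fail in some independent problem.
\end{thm}
\begin{proof}See Appendix \ref{ap:near}.\end{proof}

To see why (1) gives (2), note that the first-order condition expresses consumption as a function of saving:
\begin{equation}\label{eq:C}
C(s)=\left(\frac{1-\beta}{\beta}\right)^{\psi}v(s)\,v'(s)^{-\psi}.
\end{equation}
When absolute risk aversion is decreasing, a richer agent minds the news less. The news then lowers $v$ and raises $v'$, and both changes lower $C$. In the language of FST, the REMV is nonpositive, so the EIS has no bearing on the sign.

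The substance of the theorem is part (1). Averaging over states preserves decreasing absolute risk aversion, but it is not evident that optimizing over consumption does. We measure the local shape of a value function by its departure from linearity, $h$, and by the curvature $\kappa$ of the consumption rule that it implies. Optimization maps $(h,\kappa)$ to $(h/\mu,\kappa/\mu)$ for some $\mu>1$. It therefore preserves any set of shapes that is star-shaped about the origin. We find such a set that averaging also preserves.

Distant news must be passed back through the intervening periods, where the reweighting of Section \ref{sec:ex} comes into play.

\begin{thm}\label{thm:far}
Consider the property that bad news about income at any future date lowers current consumption at every wealth level.
\begin{enumerate}
\item It holds in every independent problem if and only if $\gamma\psi=1$, or $\gamma\psi>1$ and $\psi\ge1$.
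\item It holds in every problem with deterministic returns and discount factors if and only if $\gamma\psi=1$.
\end{enumerate}
When it fails, it fails for mean-zero noise in a problem with three dates.
\end{thm}
\begin{proof}See Appendix \ref{ap:far}.\end{proof}

The proof splits the change in the return to saving into two terms. One is the change in future marginal utility, which always favors saving. The other is $\gamma-\rho$ times the covariance, across future states, between the proportional value of a dollar and the proportional loss from the news. With independent income and $\psi\ge1$, both are largest in poor states, so the covariance is nonnegative.

\begin{rem}[Some Restriction on the News Is Needed]
When $\theta>1$, stochastic dominance alone cannot sign the response. Take two dates and zero interest, and let final wealth $w$ equal $w_L$ or $w_H$. By \eqref{eq:C}, $C$ is proportional to $v^{1-\theta}(\E w^{-\gamma})^{-\psi}$. Hence $\partial C/\partial w_H$ has the sign of $1-\theta+\theta\,\E[w^{1-\gamma}]/(w_H\E[w^{-\gamma}])$, which is negative for large $w_H$. A cut in the best income then raises consumption. This is in line with the failure of monotonicity discussed by Bommier, Kochov, and Le Grand (2017).
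\end{rem}

\subsection{Main Results: The Concavity of Consumption}

\begin{thm}\label{thm:con}
Consumption functions are concave in wealth in every problem if and only if
\begin{equation}\label{eq:region}
\gamma\psi=1\qquad\text{or}\qquad 0\le 2\psi-1\le 3\sqrt{\gamma\psi}\le3 .
\end{equation}
Outside this set, concavity fails in a problem with three dates and two states. If $\psi\ne1$, that problem can be given any constant discount factor.
\end{thm}
\begin{proof}See Appendix \ref{ap:con}.\end{proof}

Condition \eqref{eq:region} comes from the function
\begin{equation}\label{eq:H}
H(z,A)=(1+\psi)A^2+(1-\theta)\left[(2-\rho)\frac{A}{z}+\frac{\gamma(\rho-1)}{z^2}\right].
\end{equation}
Here $z=V/V'$ is the shadow value of total wealth and $A$ is the absolute risk aversion of $\phi\circ V$. The curvature of today's consumption rule equals an average of tomorrow's curvatures, less the gap in Jensen's inequality for $H$. Concavity is thus inherited if $H$ is convex. Conversely, a binding borrowing constraint can produce any pair $(z,A)$ with $zA>\gamma$, so any failure of convexity appears in an actual problem. Under expected utility $H=(1+\psi)A^2$, and the argument reduces to that of Carroll and Kimball (1996).

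The regions in Theorems \ref{thm:far} and \ref{thm:con} lie on opposite sides of $\gamma\psi=1$. This gives the following characterization.

\begin{cor}
CRRA expected utility is the only Epstein-Zin preference for which both of the following hold: consumption is concave in every problem, and income risk at any future date raises saving in every independent problem.
\end{cor}

\begin{rem}[Infinite Horizons and Continuous Shocks]
Suppose that continuation values are positive and are pointwise limits of those of finite problems, as when value iteration converges. The objective $(1-\beta)u(w-s)+\beta u(v(s))$ is strictly concave in $s$, so the maximizers converge as well. Weak inequalities between consumption functions, and concavity, pass to the limit. Our positive results on consumption thus extend to any model that is approximated in this way by problems satisfying their hypotheses.
\end{rem}

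\section{Applications}\label{sec:app}

\subsection{Persistent Income under the Natural Borrowing Limit}

The condition $\psi\ge1$ in Theorem \ref{thm:far} is due entirely to the borrowing constraint. To show this, take an independent problem, allow incomes of either sign, and let the agent borrow whatever can be repaid for sure. That is, replace $s\ge0$ by $s\ge-d_t$, where $d_T=0$ and $d_t=(d_{t+1}+\min y_{t+1})/R_{t+1}$.

\begin{prop}\label{prop:nat}
Suppose that $\gamma\psi\ge1$ or $\psi\ge1/2$. Under the natural borrowing limit, bad news about income at any future date lowers current consumption at every wealth level at which the agent remains strictly solvent.
\end{prop}
\begin{proof}See Appendix \ref{ap:nat}.\end{proof}

The result covers persistent income of the form $y_t=\bar y_t+\sum_{j\le t}\alpha_{tj}\xi_j$, where the innovations $\xi_j$ are independent and each has a positive effect on the present value of income. Under the natural limit, the agent is indifferent to receiving that present value at date $j$, which makes the problem independent. Bad news about any future innovation therefore raises saving. Autoregressive and random walk processes in levels are examples.

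\subsection{Buffer-Stock Saving}

One might suspect that failures of concavity require unusual income processes. They arise in the benchmark model of Carroll (1997), in which income is zero with a small probability each period.

\begin{prop}\label{prop:zero}
Let $\gamma>1$ and $\psi\ge1$. Suppose that every nonterminal node has a successor with zero income, and that the current node has a successor with positive income. Then $c_t$ is not concave, and at some wealth level a proportional increase in all future incomes lowers consumption. If $\psi>1$, then
\[
\lim_{w\to0}\frac{c_t(w)}{w}<\lim_{w\to\infty}\frac{c_t(w)}{w}.
\]
\end{prop}
\begin{proof}See Appendix \ref{ap:zero}.\end{proof}

The logic is that of FST. The very poor and the very rich both face nearly homothetic problems. The poor get more utility from each dollar saved, because their savings are needed only if income is zero. With $\psi>1$, this higher effective return makes them save a larger share of their wealth. For example, take two dates, $\beta=1/2$, $R=1$, $\gamma=10$, $\psi=1.5$, and a $0.5\%$ chance of zero income. The two limits are then about $0.43$ and $0.50$.

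\section{Implications for Identifying the EIS}\label{sec:id}

Our results bear on empirical work in three ways. First, the homothetic sign test should not be applied to news about labor income. Under Theorem \ref{thm:near}, consumption falls after bad news about next period's income, however large the EIS. A researcher who set $\varepsilon=1$ would conclude that $\psi<1$ in a population with $\psi=1.5$.

Second, distant news supports a different test. Suppose that income is serially independent and $\gamma\psi\ge1$. By Theorem \ref{thm:far}, a household that raises consumption after bad news about income must have $\psi<1$. For savers who are sure to be constrained in the next period and have $\gamma\psi>1$, Proposition \ref{prop:ex} makes the test two-sided. Neither test requires knowing the size of the shock.

Third, the REMV can be replaced by a quantity that a survey can elicit. For any shock, let $\pi(s)$ be the amount of saving that the agent would give up to avoid it, so that $\tilde v(s)=v(s-\pi(s))$. Differentiating and substituting into \eqref{eq:C} gives $\tilde C(s)=C(s-\pi(s))(1-\pi'(s))^{-\psi}$. Hence, if $s$ and $s-\pi(s)$ are positive and $\pi'(s)\neq0$,
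\begin{equation}\label{eq:id}
\psi=\frac{\log C(s-\pi(s))-\log\tilde C(s)}{\log(1-\pi'(s))}.
\end{equation}
This elementary identity is related to the risk premium calculations of Kimball and Weil (2009). It uses only the current aggregator and differentiability of the continuation values. It requires neither homotheticity nor knowledge of beliefs or risk aversion.

\section{Conclusion}\label{sec:con}

We have found the exact sets of Epstein-Zin preferences under which consumption is concave, and under which future risk raises saving when income is serially independent. The two sets meet only at expected utility. Risk in the next period raises saving much more generally.

Some questions remain open. In the corner where $\psi<1/2$ and $\gamma\psi<1$, we show that Theorem \ref{thm:near} can fail but do not find the exact boundary. We do not allow portfolio choice. Finally, Theorem \ref{thm:far} shows that distant risk cannot be signed under arbitrary persistence, but particular persistent processes may still admit a sign in the presence of a borrowing constraint.

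\appendix
\section{Omitted Proofs}

\subsection{Preliminaries}

Call a function $F$ on an open half-line \emph{regular} if it is positive, concave, and continuously differentiable with $F'>0$, and is smooth outside a finite set of \emph{break points}, at which $F''$ has finite one-sided limits with $F''(x-)\le F''(x+)$. For regular $F$, put $U=\phi\circ F$ and
\begin{gather*}
\Gamma=F\,(F')^{-\psi},\qquad a=\frac{F'}{F},\qquad m=\frac{\Gamma'}{\Gamma},\qquad
h=\frac ma-1,\qquad \kappa=\frac{\Gamma\,\Gamma''}{(\Gamma')^2},\\
A=-\frac{U''}{U'},\qquad P=\frac{U'''}{U'}=A^2-A'.
\end{gather*}
Subscripts indicate the underlying function. With $b=-F''/F'\ge0$, we have $m=a+\psi b$ and $A=\gamma a+b$. Thus $h\ge0$ and $A=\rho a(\theta+h)$, and $m$ and $A$ can only jump downward. Statements about second and third derivatives are understood to hold outside a finite set.

Differentiate $A=\rho m+(\gamma-\rho)a$, using $m'=m^2(\kappa-1)$ and $a'=-a^2(1+\rho h)$. This gives
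\begin{equation}\label{eq:A0}
-A'=\rho a^2\left[(1-\kappa)(1+h)^2+(\theta-1)(1+\rho h)\right].
\end{equation}
Subtracting $\psi A^2=\rho a^2(\theta+h)^2$ gives
\begin{equation}\label{eq:A1}
-A'-\psi A^2=\rho a^2\left[(1-\theta)\big(\theta+(2-\rho)h\big)-\kappa(1+h)^2\right].
\end{equation}
Since $\rho ah=A-\gamma a$ and $\kappa m^2=\Gamma''/\Gamma$, we can rewrite \eqref{eq:A1} in terms of \eqref{eq:H} as
\begin{equation}\label{eq:master}
\rho\,\Gamma''/\Gamma=H(1/a,A)-P .
\end{equation}

We call $F$ an \emph{average} of $F_1,\dots,F_n$ if $\phi(F(x))=\sum_ip_i\,\phi(F_i(R_ix+y_i))$, with $p_i,R_i>0$ and $\sum_i p_i=1$. Its domain is the half-line on which the right side is defined.

\begin{lem}\label{lem:avg}
An average $F$ of regular functions is regular. Evaluate the quantities for $F_i$ at $R_ix+y_i$, and let $\omega_i$ be probabilities proportional to $p_iR_iU_i'$. Then
\[
\frac1{a_F}=\sum_i\omega_i\frac1{R_ia_i},\qquad A_F=\sum_i\omega_iR_iA_i,\qquad P_F=\sum_i\omega_iR_i^2P_i .
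\]
\end{lem}
\begin{proof}
A power mean of order $1-\gamma<1$ is increasing and concave, so $F$ is concave. The other regularity properties and the last two formulas follow by differentiating the sum. The first formula follows from $1/a=F^{1-\gamma}/U'$ and $F^{1-\gamma}=\sum_ip_iF_i^{1-\gamma}$.
\end{proof}

\begin{lem}\label{lem:sol}
All $V_t$ and $v_t$ are regular on $(0,\infty)$. Fix a nonterminal node, drop time subscripts, define $C$ by \eqref{eq:C}, and let $\bar C=C(0+)$.
\begin{enumerate}
\item If $w\le\bar C$, then $c(w)=w$. Otherwise $c(w)=C(s)$, where $s>0$ solves $s+C(s)=w$. If some successor has zero income, then $\bar C=0$.
\item $(u\circ V)'=(1-\beta)c^{-\rho}$, or equivalently $c=(1-\beta)^\psi\Gamma_V$.
\item If $w=s+C(s)$ and $\mu=1+C'(s)$, then $h_V(w)=h_v(s)/\mu$ and $\kappa_V(w)=\kappa_v(s)/\mu$.
\item If $w<\bar C$ and $K=v(0)$, then $V=f_\beta(w,K)$, $\kappa_V=0$, $1/a_V=w(1+h_V)$, and $h_V=\frac{\beta}{1-\beta}(K/w)^{1-\rho}$.
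\end{enumerate}
\end{lem}
\begin{proof}
We argue by backward induction. The function $V_T$ is regular, and Lemma \ref{lem:avg} shows that $v$ is regular if the successor value functions $V_i$ are. So $C$ is continuous and strictly increasing. The derivative of $(1-\beta)u(w-s)+\beta u(v(s))$ in $s$ has the sign of $w-s-C(s)$, which gives the policy in (1). The function $V$ is concave because $f_\beta$ and $v$ are increasing and concave. The envelope theorem gives (2), so $V$ is continuously differentiable.

Suppose that successor $i$ has zero income. If $v(0)=0$, then $\bar C=0$ because $v'$ is bounded below near zero. Otherwise, we use $v'=v^\gamma\sum_jp_jR_jV_j^{-\gamma}V_j'$. As wealth tends to zero, $V_i^{-\gamma}V_i'\to\infty$. This is clear if $V_i(0+)=0$. If $V_i(0+)>0$, it follows from (2) at the successor, since consumption there is at most wealth. So $v'\to\infty$, and again $\bar C=0$.

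Consequently, if $\bar C>0$, then $v$ extends regularly to the left of zero, and $c'$ drops from $1$ to $C'(0+)/(1+C'(0+))$ at $\bar C$. Above $\bar C$, we have $c'=C'/(1+C')$, which can only jump downward. By (2), $V$ is smooth where $c$ is, and $m_V=c'/c$. Hence $V$ is regular.

For (3), $c'=C'/\mu$ and $c''=C''/\mu^3$ give $\kappa_V=\kappa_v/\mu$, $m_V=m_v/\mu$, and $1/m_V=1/m_v+C$. Since $f_\beta$ is homogeneous of degree one, Euler's theorem and the first-order condition give $1/a_V=1/a_v+C$. Therefore
\[
h_V=m_V\left(\frac1{a_V}-\frac1{m_V}\right)=\frac{m_v}{\mu}\left(\frac1{a_v}-\frac1{m_v}\right)=\frac{h_v}{\mu}.
\]
Part (4) follows from $c=w$, $m_V=1/w$, and $a_V=(1-\beta)w^{-\rho}V^{\rho-1}$.
\end{proof}

We use two consequences repeatedly. If $\tilde C\le C$ everywhere, then $\tilde c\le c$ everywhere. At $w=s+C(s)$ with $s>0$, the difference $\tilde c(w)-c(w)$ has the sign of $\tilde C(s)-C(s)$. Note also that $C^{-\rho}$ is proportional to $(u\circ v)'$.

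\subsection{Proof of Theorem \ref{thm:near}}\label{ap:near}

\begin{lem}\label{lem:dara}
Suppose that $\theta\ge1$ or $\psi\ge1/2$. Then $A$ is nonincreasing for every $V_t$, and for every function obtained from value functions by repeated averaging.
\end{lem}
\begin{proof}
Set $k=0$ if $\theta\ge1$, and $k=\psi$ otherwise. We prove by backward induction that
\begin{equation}\label{eq:inv}
-A'\ge kA^2 .
\end{equation}
This suffices because $A$ can only jump downward.

Inequality \eqref{eq:inv} is equivalent to $P\ge(1+k)A^2$. Averaging preserves it, because Lemma \ref{lem:avg} and Jensen's inequality give
\[
P_F\ge(1+k)\sum_i\omega_i(R_iA_i)^2\ge(1+k)A_F^2 .
\]
By \eqref{eq:A0} and \eqref{eq:A1}, it is also equivalent to $\kappa\le\Phi(h)$, where
\[
\Phi(h)=\alpha_0+\frac{\alpha_1+\alpha_2h}{(1+h)^2},\qquad
(\alpha_0,\alpha_1,\alpha_2)=\begin{cases}
\big(1,\ \theta-1,\ (\theta-1)\rho\big) & \text{if }\theta\ge1,\\
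\big(0,\ (1-\theta)\theta,\ (1-\theta)(2-\rho)\big) & \text{if }\theta<1.
\end{cases}
\]
All coefficients are nonnegative under our hypothesis. Hence \eqref{eq:inv} holds wherever $\kappa=0$, which covers $V_T$ and the constrained region of each $V_t$. Moreover, for $\mu\ge1$ and $h\ge0$,
\[
\mu\,\Phi(h/\mu)=\mu\alpha_0+\frac{\mu\alpha_1+\alpha_2h}{(1+h/\mu)^2}\ge\Phi(h).
\]
In the unconstrained region, Lemma \ref{lem:sol}(3) then gives $\kappa_V=\kappa_v/\mu\le\Phi(h_v)/\mu\le\Phi(h_V)$.
\end{proof}

The next lemma is a version of the arguments of Pratt (1964) and Diamond and Stiglitz (1974).

\begin{lem}\label{lem:sc}
Let $U=\phi\circ F$, with $F$ regular and $A$ nonincreasing. Let $X,\tilde X$ be finitely valued with $\E U(\tilde X)=\E U(X)$. If $X$ is constant, or $\tilde X-X$ is a nondecreasing function of $X$, then $\E U'(\tilde X)\ge\E U'(X)$.
\end{lem}
\begin{proof}
In both cases there is a value $x^*$ of $X$ with $(\tilde X-X)(X-x^*)\ge0$. In the second case, take the smallest value at which $\tilde X\ge X$. Take $A$ to be right-continuous. As a function of $U$, the derivative $U'$ is convex, with subgradient $-A$. Therefore
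\[
U'(\tilde X)-U'(X)\ge-A(X)\big[U(\tilde X)-U(X)\big]\ge-A(x^*)\big[U(\tilde X)-U(X)\big].
\]
Take expectations.
\end{proof}

\begin{lem}\label{lem:near}
Under the hypotheses of Theorem \ref{thm:near}(2), extend $v=v_t$ to the half-line on which \eqref{eq:v} is defined. For each $s$ in the domain of $\tilde v$, there is $\hat s\le s$ with $\tilde v(s)=v(\hat s)$ and $\tilde v'(s)\ge v'(\hat s)$.
\end{lem}
\begin{proof}
Write $R=R_{t+1}$ and $U(x)=\E_t\,\phi(V_{t+1}(x+y^0_{t+1}))$, so that $\phi(v(s))=\E U(Rs+\xi)$.

In case (a) of Definition \ref{def:bad}, let $\bar U(x)=\E U(x+\xi)$, so that $\phi(\tilde v(s))=\E\bar U(Rs+\zeta)$. Let $R\hat s$ be the certainty equivalent of $Rs+\zeta$ under $\bar U$. Then $\hat s\le s$ by Jensen's inequality. Lemmas \ref{lem:dara} and \ref{lem:sc} give $\E\bar U'(Rs+\zeta)\ge\bar U'(R\hat s)$.

In case (b), let $\tilde X=Rs+g(\xi)$. Concavity and Chebyshev's association inequality give
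\[
\E U(\tilde X)-\E U(Rs+\xi)\le\E\big[U'(Rs+\xi)(g(\xi)-\xi)\big]\le0 .
\]
With $\xi_0=\min\xi$, we also have $\tilde X\ge Rs+g(\xi_0)-\xi_0+\xi$, and the two sides have the same minimum. By continuity, there is $\hat s\le s$ such that $X=R\hat s+\xi$ satisfies $\E U(X)=\E U(\tilde X)$. Lemmas \ref{lem:dara} and \ref{lem:sc} give $\E U'(\tilde X)\ge\E U'(X)$.

In both cases $\tilde v(s)=v(\hat s)$ and $(\phi\circ\tilde v)'(s)\ge(\phi\circ v)'(\hat s)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
Part (1) is Lemma \ref{lem:dara}. Since $v$ is increasing and concave, Lemma \ref{lem:near} gives $\tilde v\le v$ and $\tilde v'\ge v'$. Hence $\tilde C\le C$, which proves (2).

For the last claim, let $\rho>2$. Take $T=2$, $\beta=1/2$, and unit returns. Let $y_1$ equal $1$ (state $L$) or $Y$ (state $H$) with equal probability, and let $y_2=K$. Consider date-0 saving $s=1$, so that $w_L=2$. Choose $K>2$ so large that $h=(K/2)^{1-\rho}<(\rho-2)/(\rho+1)$. The constraint strictly binds in state $L$. By Lemma \ref{lem:sol}(4) and \eqref{eq:A1},
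\[
\frac{P_L}{a_L^2}=(1+\psi)\rho^2(\theta+h)^2+\rho(1-\theta)\big(\theta+(2-\rho)h\big).
\]
As $\gamma\to0$, this tends to $\rho h[(\rho+1)h-(\rho-2)]<0$. Fix any $\gamma<1$ small enough that $P_L<0$. Then $A'=A^2-P>0$ at $w_L$, so (1) fails.

Now let $Y\to\infty$. The function $V_1$ is affine for $w>K$. In state $H$, the first three derivatives of $\phi\circ V_1$ thus tend to zero, while $V_1^{1-\gamma}\to\infty$. For $v=v_0$ at $s=1$, it follows that $a_v\to0$, $A_v\to A_L$, and $P_v\to P_L$. Fix $Y$ so large that $(1-\theta)a_vA_v+\psi P_v<0$.

Add noise $\pm\sigma$ to $y_1$, with equal probabilities. This replaces $U=\phi\circ v$ by $\frac12[U(s+\sigma)+U(s-\sigma)]$. Since $C$ is proportional to $v^{1-\theta}(U')^{-\psi}$, Taylor's theorem gives
\[
\log\frac{\tilde C(1)}{C(1)}=-\frac{\sigma^2}{2}\big[(1-\theta)a_vA_v+\psi P_v\big]+O(\sigma^4).
\]
This is positive for small $\sigma$, so (2) fails.
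\end{proof}

\subsection{A Covariance Formula and Proof of Proposition \ref{prop:ex}}\label{ap:cov}

Consider a node with a known return $R$. Suppose that news changes the successor value functions from $V_i$ to $\tilde V_i$, and leaves the successor incomes unchanged. Let $\ell_i=u\circ V_i-u\circ\tilde V_i$. For $r\in[0,1]$, define $V_i^r$ by $u\circ V_i^r=u\circ V_i-r\ell_i$, and let $v^r$ be the corresponding continuation value. At wealth $Rs+y_i$, put
\[
q_i=p_i\left(\frac{V_i^r}{v^r}\right)^{1-\gamma},\qquad a_i=\frac{(V_i^r)'}{V_i^r},\qquad\lambda_i=\ell_i\,(V_i^r)^{\rho-1}.
\]
The $q_i$ are probabilities.

\begin{lem}\label{lem:cov}
We have $\frac{\partial}{\partial r}(u\circ v^r)'(s)=R\,(v^r)^{1-\rho}D_r$, where
\begin{equation}\label{eq:D}
D_r=\E^q\big[-\ell'\,(V^r)^{\rho-1}\big]+(\gamma-\rho)\Cov^q(a,\lambda).
\end{equation}
\end{lem}
\begin{proof}
Start from $(u\circ v^r)'=R(v^r)^{1-\rho}\,\E^qa$ and $a_i=(u\circ V_i^r)'(V_i^r)^{\rho-1}$. Since $\partial_r\log V_i^r=-\lambda_i$,
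\begin{gather*}
\partial_r\log v^r=-\E^q\lambda,\qquad
\partial_rq_i=-(1-\gamma)q_i(\lambda_i-\E^q\lambda),\\
\partial_ra_i=-\ell_i'(V_i^r)^{\rho-1}+(1-\rho)a_i\lambda_i .
\end{gather*}
The product rule gives \eqref{eq:D}, the coefficient on the covariance being $(1-\rho)-(1-\gamma)$.
\end{proof}

Thus $\tilde C(s)\le C(s)$ if $D_r\ge0$ for all $r$, and $\tilde C(s)>C(s)$ if $D_r<0$ for all $r$.

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Near both date-1 wealth levels, $\ell=\beta[u(K)-u(\tilde K)]$ is a positive constant, and $V^r=f_\beta(w,K^r)$ for some $K^r\in[\tilde K,K]$. Hence
\begin{equation}\label{eq:acon}
1/a=w+\tfrac{\beta}{1-\beta}(K^r)^{1-\rho}w^\rho,
\end{equation}
so $a$ is strictly decreasing in $w$. The loss $\lambda=\ell(V^r)^{\rho-1}$ is strictly decreasing in $w$ if $\rho<1$, constant if $\rho=1$, and strictly increasing if $\rho>1$. So $D_r$ has the sign of $(\gamma-\rho)(1-\rho)$ for all $r$, and $\tilde c_0-c_0$ has the opposite sign.
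\end{proof}

\subsection{Proof of Theorem \ref{thm:far}}\label{ap:far}

\begin{proof}
\emph{Sufficiency.} Write $\tilde F\preceq F$ if $u\circ F-u\circ\tilde F$ is nonnegative and nonincreasing. Let the news concern date $\tau$. In all cases under consideration $\theta\ge1$, so the proof of Theorem \ref{thm:near} gives $\tilde v_{\tau-1}\le v_{\tau-1}$ and $\tilde v_{\tau-1}'\ge v_{\tau-1}'$. Hence $\tilde v_{\tau-1}\preceq v_{\tau-1}$.

If $\tilde v_t\preceq v_t$, then $\tilde C\le C$, so $\tilde c_t\le c_t$. Also $\tilde V_t\le V_t$, and Lemma \ref{lem:sol}(2) gives $\tilde V_t\preceq V_t$.

It remains to show that $\tilde V_t\preceq V_t$ implies $\tilde v_{t-1}\preceq v_{t-1}$. Clearly $\tilde v_{t-1}\le v_{t-1}$, so it suffices that $D_r\ge0$. The first term in \eqref{eq:D} is nonnegative, and the second vanishes if $\gamma=\rho$. This proves sufficiency whenever $\gamma\psi=1$.

Suppose instead that the problem is independent, $\gamma>\rho$, and $\rho\le1$. Then $V^r$ and $\ell$ are the same functions of wealth in all successor states. The three functions $(u\circ V^r)'$, $\ell$, and $(V^r)^{\rho-1}$ are nonnegative and nonincreasing. So $a$ and $\lambda$ are both nonincreasing in wealth, and their covariance is nonnegative.

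\emph{Necessity.} Take $T=2$, $\beta=1/2$, unit returns, and two equally likely states at date 1. Date-2 income is a number $K$, known at date 1. The news adds noise $\pm1$ to it, with equal probabilities, and so lowers its certainty equivalent to some $\tilde K\in(K-1,K)$. As $K\to\infty$, the date-1 threshold $\bar C$ tends to infinity both before and after the news. So the constraint strictly binds on any given bounded set of wealth levels if $K$ is large.

\emph{Case 1: $\gamma>\rho>1$.} Take a large $K$, common to both states, and distinct date-1 incomes. Proposition \ref{prop:ex} shows that consumption rises.

\emph{Case 2: $\gamma<\rho$.} Let $y_1$ equal $1$ or $Y$, and take $s=1$. Fix a common $K$ such that the constraint strictly binds at $w_L=2$ before and after the news. Then $\ell_L'=0$. The quantities $a_L$ and $\lambda_L$ do not depend on $Y$ and are bounded away from zero, uniformly in $r$.

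Let $w_H=1+Y\to\infty$, and let $b_\infty w$ be the date-1 value without income. Then
\[
b_\infty w\le\tilde V_1(w)\le V_1(w)\le b_\infty(w+K).
\]
Concavity gives $V_1'\le V_1/w$ and $\tilde V_1'\le\tilde V_1/w$. It follows that $a_H$, $\lambda_H$, and $\ell_H'(V_H^r)^{\rho-1}$ are all $O(1/w_H)$, uniformly in $r$. Hence
\[
D_r=q_H\big[O(1/w_H)+(\gamma-\rho)\,q_L\,(a_L-a_H)(\lambda_L-\lambda_H)\big].
\]
The weight $q_L$ is at least a positive constant times $\min\{1,w_H^{\gamma-1}\}$, so $w_Hq_L\to\infty$. For large $Y$, we obtain $D_r<0$ for all $r$, and consumption rises.

These two examples are independent problems, so (1) is proved. One case remains for (2).

\emph{Case 3: $\gamma>\rho$ and $\rho\le1$.} Let $K$ depend on the date-1 state. In state 2, take $w_2=1$ and a large $K_2$. Then $a_2\le1$ by \eqref{eq:acon}, and $\lambda_2$ is bounded away from zero, uniformly in $r$. In state 1, take $w_1\le1$ and let $K_1\to\infty$. Since $\rho\le1$,
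\[
\lambda_1\le\big[u(K_1)-u(\tilde K_1)\big]\tilde K_1^{\rho-1}\to0,
\]
uniformly in $w_1$ and $r$. Fix $K_1$ so that the constraint strictly binds and $\lambda_1<\lambda_2$ for all $r$. Then use \eqref{eq:acon} to choose $w_1$ so small that $a_1>1$ for all $r$. Finally, take $s\in(0,w_1)$ and date-1 incomes $w_i-s$. The first term in \eqref{eq:D} is zero and the covariance is negative, so consumption rises.
\end{proof}

\subsection{Proof of Theorem \ref{thm:con}}\label{ap:con}

\begin{proof}
\emph{Step 1: $H$ is convex on $\mathcal D=\{(z,A):z>0,\ zA\ge\gamma\}$ if and only if \eqref{eq:region} holds.} The set $\mathcal D$ is convex. Put $k_1=(1-\theta)(2-\rho)$ and $k_2=(1-\theta)\gamma(\rho-1)$. Then
\[
H_{AA}=2(1+\psi),\qquad H_{zA}=-\frac{k_1}{z^2},\qquad H_{zz}=\frac{2k_1A}{z^3}+\frac{6k_2}{z^4}.
\]
The determinant of the Hessian, multiplied by $z^4$, is
\[
4(1+\psi)(k_1zA+3k_2)-k_1^2=4(1+\psi)k_1(zA-\gamma)+(1-\theta)\rho^2\big[9\theta-(2\psi-1)^2\big].
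\]
Here we used $k_1\gamma+3k_2=(1-\theta)\theta\rho^2(2-\psi)$ and $4(1+\psi)(2-\psi)=9-(2\psi-1)^2$. Since $zA-\gamma$ ranges over $[0,\infty)$, convexity is equivalent to
\[
(1-\theta)(2-\rho)\ge0\qquad\text{and}\qquad(1-\theta)\big[9\theta-(2\psi-1)^2\big]\ge0 .
\]
Both inequalities hold if $\theta=1$. If $\theta<1$, they say that $0\le2\psi-1\le3\sqrt\theta$. If $\theta>1$, the first forces $\psi\le1/2$. Then $(2\psi-1)^2<1<9\theta$, and the second fails.

\emph{Step 2: Sufficiency.} At any node, let $x_i=(1/(R_ia_i),\,R_iA_i)$ for each successor $i$. These points lie in $\mathcal D$ because $A_i\ge\gamma a_i$. Note that $H(z/R,RA)=R^2H(z,A)$. Lemma \ref{lem:avg} and \eqref{eq:master} therefore give
\begin{equation}\label{eq:jensen}
\rho\frac{\Gamma_v''}{\Gamma_v}=H\Big(\sum_i\omega_ix_i\Big)-\sum_i\omega_iH(x_i)+\rho\sum_i\omega_iR_i^2\frac{\Gamma_i''}{\Gamma_i}.
\end{equation}
If $H$ is convex and $\Gamma_i''\le0$ for all $i$, then $\kappa_v\le0$. Lemma \ref{lem:sol}(3) and (4) then give $\kappa_V\le0$. Since $\Gamma''=0$ for $V_T$, induction shows that $c_t''\le0$ outside the break points. At break points $c_t'$ can only jump downward, so $c_t$ is concave.

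\emph{Step 3: Necessity.} Suppose that \eqref{eq:region} fails. By Step 1, there are interior points $x_i=(z_i,A_i)$ of $\mathcal D$ and positive weights $\omega_i$ summing to one, $i=1,2$, such that $H(\sum_i\omega_ix_i)>\sum_i\omega_iH(x_i)$. Define
\[
h_i=\psi(z_iA_i-\gamma)>0,\qquad w_i=\frac{z_i}{1+h_i}.
\]
Take $T=2$ and two states at date 1. In state $i$, the discount factor is $\beta_i$ and date-2 income is a known $K_i>0$. Choose these so that
\[
\frac{\beta_i}{1-\beta_i}\left(\frac{K_i}{w_i}\right)^{1-\rho}=h_i .
\]
If $\rho\ne1$, we can fix any common $\beta_i$ and solve for $K_i$. If $\rho=1$, we solve for $\beta_i$. By \eqref{eq:C}, the constraint strictly binds at $w_i$ when $R_2h_i<K_i/w_i$, which we arrange by taking $R_2$ small. By Lemma \ref{lem:sol}(4), the value function in state $i$ has $(1/a,A)=x_i$ and $\Gamma''=0$ at $w_i$.

At date 0, let $R_1=1$, choose $0<s<\min_iw_i$, and let date-1 incomes be $w_i-s$. Choose probabilities so that $p_iU_i'(w_i)$ is proportional to $\omega_i$. Then \eqref{eq:jensen} gives $C''(s)>0$. Hence $c_0''=C''/(1+C')^3>0$ at wealth $s+C(s)$.
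\end{proof}

\subsection{Proof of Proposition \ref{prop:nat}}\label{ap:nat}

\begin{proof}
Adding $d_t$ to wealth and saving yields a problem as in Section \ref{sec:main}, with incomes $y_t-\min y_t$. So Lemmas \ref{lem:sol} and \ref{lem:dara} apply on the half-lines $(-d_t,\infty)$, and all optima are interior. Bad news can only shrink these half-lines.

Write $\tilde F\sqsubseteq F$ if, for each $x$ in the domain of $\tilde F$, there is $\chi(x)\le x$ with $F(\chi(x))=\tilde F(x)$ and $F'(\chi(x))\le\tilde F'(x)$. In that case $\chi'\ge1$. If the news concerns date $\tau$, the proof of Lemma \ref{lem:near} gives $\tilde v_{\tau-1}\sqsubseteq v_{\tau-1}$. Moreover, $\tilde v_t\sqsubseteq v_t$ implies $\tilde C(s)\le C(\chi(s))\le C(s)$, and hence $\tilde c_t\le c_t$. It remains to show that both steps of the recursion preserve $\sqsubseteq$.

\emph{Optimization.} Suppose that $\tilde v\sqsubseteq v$. Let $(\tilde c,\tilde s)$ be optimal after the news at wealth $\tilde w$, and put $\hat s=\chi(\tilde s)$. Then $\tilde V(\tilde w)=f_\beta(\tilde c,v(\hat s))\le V(\tilde c+\hat s)$. At wealth close to the original solvency limit, the original optimum has $c<\tilde c$ and $s<\hat s$, and so yields less than $\tilde V(\tilde w)$. By continuity, $V(\hat w)=\tilde V(\tilde w)$ for some $\hat w\le\tilde c+\hat s\le\tilde w$.

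Let $(c,s)$ be the original optimum at $\hat w$. If $c<\tilde c$, equality of utilities forces $s>\hat s$. But then $c=C(s)>C(\hat s)\ge\tilde c$, a contradiction. So $c\ge\tilde c$, and Lemma \ref{lem:sol}(2) gives $V'(\hat w)\le\tilde V'(\tilde w)$. Thus $\tilde V\sqsubseteq V$.

\emph{Averaging.} Suppose that $\tilde V=V\circ\chi$, with $\chi(w)\le w$ and $\chi'\ge1$. Let $U=\phi\circ V$, $\tilde X=\chi(Rs+y)$, and $y_0=\min y$. Then
\[
\chi(Rs+y_0)-y_0+y\le\tilde X\le Rs+y .
\]
So there is $\hat s\le s$ such that $X=R\hat s+y$ satisfies $\E U(X)=\E U(\tilde X)$. The difference $\tilde X-X$ is nondecreasing in $X$. By Lemma \ref{lem:sc},
\[
(\phi\circ\tilde v)'(s)=R\,\E\big[U'(\tilde X)\chi'(Rs+y)\big]\ge R\,\E U'(\tilde X)\ge R\,\E U'(X)=(\phi\circ v)'(\hat s).
\]
Since $\tilde v(s)=v(\hat s)$, we conclude that $\tilde v\sqsubseteq v$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:zero}}\label{ap:zero}

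\begin{proof}
Because $\gamma>1$, each successor $i$ satisfies $v(s)\le p_i^{1/(1-\gamma)}V_i(R_is+y_i)$. Applying this to zero-income successors, backward induction shows that $V(w)/w$ is bounded at every node. By concavity, $V(w)/w$ and $V'(w)$ have a common finite limit $b_0$ as $w\to0$.

Let $b_\infty w$ be the value of the same problem without income. Then $b_\infty w<V(w)\le b_\infty(w+M)$ for some $M$. The first inequality is strict because some successor has positive income. The second holds because a large enough addition to wealth can replace all future income. So $V(w)/w$ and $V'(w)$ tend to $b_\infty$ as $w\to\infty$, and $b_0>b_\infty>0$.

By Lemma \ref{lem:sol}(2),
\[
\frac{c(w)}{w}=(1-\beta)^\psi\,\frac{V(w)}{w}\,V'(w)^{-\psi}.
\]
This tends to $(1-\beta)^\psi b_0^{1-\psi}$ at zero and to $(1-\beta)^\psi b_\infty^{1-\psi}$ at infinity. If $\psi>1$, the first limit is smaller. If $\psi=1$, the ratio tends to $1-\beta$ at zero, and it exceeds $1-\beta$ somewhere because $V$ is not linear.

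In both cases there are $w'<w$ with $c(w')/w'<c(w)/w$. This is impossible for a positive concave function on $(0,\infty)$. Finally, multiply all future incomes by $w/w'>1$. By homogeneity, consumption at $w$ becomes $(w/w')\,c(w')<c(w)$.
\end{proof}

\section*{References}
\begingroup\small\singlespacing
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Achdou, Y., and Q. Tang (2026). Continuous-time heterogeneous agent models with recursive utility and preference for early resolution. arXiv:2612.03199.
\item Bansal, R., and A. Yaron (2004). Risks for the long run: A potential resolution of asset pricing puzzles. \emph{Journal of Finance} 59.
\item Bommier, A., A. Kochov, and F. Le Grand (2017). On monotone recursive preferences. \emph{Econometrica} 85.
\item Bommier, A., and F. Le Grand (2019). Risk aversion and precautionary savings in dynamic settings. \emph{Management Science} 65.
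\item Bostian, A. A., and C. Heinzel (2018). Comparative precautionary saving under higher-order risk and recursive utility. \emph{Geneva Risk and Insurance Review} 43.
\item Carroll, C. D. (1997). Buffer-stock saving and the life cycle/permanent income hypothesis. \emph{Quarterly Journal of Economics} 112.
\item Carroll, C. D., M. B. Holm, and M. S. Kimball (2021). Liquidity constraints and precautionary saving. \emph{Journal of Economic Theory} 195.
\item Carroll, C. D., and M. S. Kimball (1996). On the concavity of the consumption function. \emph{Econometrica} 64.
\item Diamond, P. A., and J. E. Stiglitz (1974). Increases in risk and in risk aversion. \emph{Journal of Economic Theory} 8.
\item Epstein, L. G., and S. E. Zin (1989). Substitution, risk aversion, and the temporal behavior of consumption and asset returns: A theoretical framework. \emph{Econometrica} 57.
\item Flynn, J. P., L. D. W. Schmidt, and A. A. Toda (2022). Robust comparative statics for the elasticity of intertemporal substitution. arXiv:2201.10673.
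\item Kimball, M., and P. Weil (2009). Precautionary saving and consumption smoothing across time and possibilities. \emph{Journal of Money, Credit and Banking} 41.
\item Leland, H. E. (1968). Saving and uncertainty: The precautionary demand for saving. \emph{Quarterly Journal of Economics} 82.
\item Light, B. (2018). Precautionary saving in a Markovian earnings environment. \emph{Review of Economic Dynamics} 29.
\item Ma, Q., J. Stachurski, and A. A. Toda (2020). The income fluctuation problem and the evolution of wealth. \emph{Journal of Economic Theory} 187.
\item Ma, Q., J. Stachurski, and B. Wu (2026). Risk sensitivity and stationary equilibrium in incomplete markets. arXiv:2610.30956.
\item Miller, B. L. (1976). The effect on optimal consumption of increased uncertainty in labor income in the multiperiod case. \emph{Journal of Economic Theory} 13.
\item Neave, E. H. (1971). Multiperiod consumption-investment decisions and risk preference. \emph{Journal of Economic Theory} 3.
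\item Pratt, J. W. (1964). Risk aversion in the small and in the large. \emph{Econometrica} 32.
\item Sandmo, A. (1970). The effect of uncertainty on saving decisions. \emph{Review of Economic Studies} 37.
\item Sibley, D. S. (1975). Permanent and transitory income effects in a model of optimal consumption with wage income uncertainty. \emph{Journal of Economic Theory} 11.
\item Toda, A. A. (2021). Necessity of hyperbolic absolute risk aversion for the concavity of consumption functions. \emph{Journal of Mathematical Economics} 94.
\item Toda, A. A. (2026). Conditional impatience and concavity of consumption functions. arXiv:2608.29488.
\item Wang, C., N. Wang, and J. Yang (2016). Optimal consumption and savings with stochastic income and recursive utility. \emph{Journal of Economic Theory} 165.
\item Weil, P. (1989). The equity premium puzzle and the risk-free rate puzzle. \emph{Journal of Monetary Economics} 24.
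\item Weil, P. (1993). Precautionary savings and the permanent income hypothesis. \emph{Review of Economic Studies} 60.
\end{list}
\endgroup

\end{document}
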